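\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\RP}{{\mathbb{R}P}}

\newtheorem{thm}{Theorem}
\newtheorem*{spec}{Theorem 1$'$}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[Realizing homology classes using projective spaces]{Realizing homology classes up to cobordism using projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grant, Sz\H ucs and Terpai proved that, up to cobordism, every mod $2$ homology class of a closed manifold is represented by an immersion. We give a short proof that needs no Thom spaces, infinite loop spaces or Hopf algebras. The immersions it produces are explicit unions of intersections of hyperplanes in products of projective spaces, multiplied by closed manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Steenrod's realization problem \cite{Eilenberg} asks which homology classes are images of fundamental classes of closed manifolds. With $\Z_2$ coefficients all of them are, by a theorem of Thom \cite{Thom}. When the ambient space is a smooth manifold, one would like the representing map to be an immersion. Grant and Sz\H ucs \cite{GrantSzucs} found classes of every codimension $k>1$ for which this is impossible. Later Grant, Sz\H ucs and Terpai \cite{GST} showed that it becomes possible if the ambient manifold may be changed by a cobordism, in the following sense.

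\par
{\sc Definition:} Fix $k$. A \emph{pair} $(M,\alpha)$ consists of a closed smooth manifold $M$ and a class $\alpha\in H^k(M;\Z_2)$. Two $n$-dimensional pairs $(M,\alpha)$ and $(N,\beta)$ are \emph{cobordant} if $M\sqcup N$ bounds a compact manifold carrying a degree $k$ class that extends both $\alpha$ and $\beta$.

\par
{\sc Remark:} Passing to classifying maps identifies the cobordism classes of such pairs with the elements of the unoriented bordism group $\mathfrak N_n(K(\Z_2,k))$.

\par
{\sc Definition:} An immersion $f:V\to M$ of a closed manifold \emph{realizes} the pair $(M,\alpha)$ if the Poincar\'e dual of $\alpha$ equals $f_*[V]$.

\par
The proof in \cite{GST} starts from the classifying space $\Omega^\infty S^\infty MO(k)$ of immersions and an infinite loop map from it to $K(\Z_2,k)$. It then uses the duality between indecomposables and primitives in Hopf algebras, the determination of the primitives of $H^*(K(\Z_2,k);\Z_2)$, and a quoted theorem on the linear independence of the classes $Sq^Iw_k$.

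We dispense with all of these and keep only two classical results, on which that proof also rests. One is Serre's description of the ring $H^*(K(\Z_2,k);\Z_2)$. The other is the Conner--Floyd passage from homology to bordism, which we apply as in \cite{GST}. The idea is that a sum of products of one-dimensional classes is visibly realized by an immersion, so it is enough to show that no nonzero cohomology operation vanishes on all such sums. We do this by differentiating a counterexample of least degree.

This detection statement (the Lemma below) is not itself new. It can be deduced from the Ravenel--Wilson computation of the Hopf ring of Eilenberg--MacLane spaces by the bar spectral sequence (\cite{Wilson}, see also \cite[Section 2]{Petersen}). Testing Steenrod operations on a product of one-dimensional classes goes back to Serre \cite{Serre} and Thom \cite{Thom}, and Lurie \cite[Lectures 7 and 12]{Lurie} uses evaluation on test classes to obtain bases of free unstable modules and algebras. Differentiating a minimal relation is a familiar device from the Jacobian criterion for algebraic independence. Our contribution is to combine this device with the cohomology suspension, which makes the computations just mentioned unnecessary, and to read off the immersions directly. The negative result of \cite{GST} on singular maps is a separate matter and is not reproved here.

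\section{Realization by immersions}\label{sec:immersions}

\begin{thm}[Grant--Sz\H ucs--Terpai]\label{thm:main}
Every cobordism class of pairs contains a pair that is realized by an immersion.
\end{thm}

A class of degree $0$ is dual to a union of components, so we assume $k\geq1$. From now on coefficients are in $\Z_2$, and spaces are CW complexes with finitely many cells in each dimension. We write $K_k=K(\Z_2,k)$ and let $\iota_k\in H^k(K_k)$ be the fundamental class. A class on a factor of a product keeps its name when pulled back to the product.

\par
{\sc Definition:} A class of degree $k$ is \emph{split} if it is a sum of $k$-fold products of one-dimensional classes.

\par
Since $\RP^\infty=K_1$, the split classes are exactly the pullbacks of the classes
$$
s_r=\sum_{j=1}^r x_{j1}x_{j2}\cdots x_{jk}\ \in\ H^*\bigl((\RP^\infty)^{rk}\bigr)=\Z_2[x_{ji}:1\leq j\leq r,\ 1\leq i\leq k],
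$$
where $r\geq1$. By a \emph{standard pair} we mean a pair $(L\times B,\,s_r|_B)$, where $L$ is a closed manifold and
\begin{equation}\label{eq:B}
B=\prod_{j=1}^r\prod_{i=1}^k\RP^{a_{ji}}\subset(\RP^\infty)^{rk},\qquad a_{ji}\geq0.
\end{equation}

Every standard pair is realized by an immersion. Indeed, $x_{j1}\cdots x_{jk}$ is Poincar\'e dual to the submanifold $V_j\subset L\times B$ obtained by replacing each of the factors $\RP^{a_{j1}},\dots,\RP^{a_{jk}}$ with a hyperplane in it (a hyperplane in $\RP^0$ being empty). The inclusions together form an immersion $V_1\sqcup\dots\sqcup V_r\to L\times B$, which represents the dual of $s_r$.

Theorem \ref{thm:main} is therefore a consequence of the following more precise statement.

\begin{spec}
Every pair is cobordant to a finite disjoint union of standard pairs.
\end{spec}

We view $\theta\in H^*(K_k)$ as a cohomology operation: for $\beta\in H^k(X)$, its value $\theta(\beta)\in H^*(X)$ is the pullback of $\theta$ by the map $X\to K_k$ classifying $\beta$. The next lemma is proved in Section \ref{sec:detection}.

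\begin{lem}
If $\theta\in H^*(K_k)$ vanishes on all split classes of degree $k$, then $\theta=0$.
\end{lem}

\begin{proof}[Proof of Theorem 1$'$]
Consider the manifolds $B$ of \eqref{eq:B}, for all $r$ and all $a_{ji}$, with the maps $g_B:B\to K_k$ classifying $s_r|_B$. For fixed $r$ the classes $[B]$ form a basis of $H_*((\RP^\infty)^{rk})$. So if $\theta\in H^d(K_k)$ pairs to zero with every $(g_B)_*[B]$, then $\theta(s_r)=0$ for all $r$, and $\theta=0$ by the Lemma. Thus the classes $(g_B)_*[B]$ span $H_*(K_k)$.

Now apply the following theorem of Conner and Floyd \cite[\S17]{ConnerFloyd}: \emph{if $g_\lambda:B_\lambda\to X$ are maps of closed manifolds into a CW complex and the classes $(g_\lambda)_*[B_\lambda]$ span $H_*(X)$, then the bordism classes $[B_\lambda,g_\lambda]$ generate $\mathfrak N_*(X)$ as a module over the unoriented cobordism ring $\mathfrak N_*$.} It shows that every element of $\mathfrak N_n(K_k)$ is represented by a finite disjoint union of composites $L\times B\to B\xrightarrow{g_B}K_k$, where the first arrow is the projection. These are the classifying maps of standard pairs.
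\end{proof}

\section{Detection of cohomology operations by split classes}\label{sec:detection}

A sequence $I=(i_1,\dots,i_l)$ of positive integers is \emph{admissible} if $i_j\geq2i_{j+1}$ for all $j<l$. Its \emph{excess} is $e(I)=i_1-i_2-\dots-i_l$, and $Sq^I=Sq^{i_1}\cdots Sq^{i_l}$. The empty sequence is admissible, has excess $0$ and gives the identity operation. Serre's theorem \cite[\S2]{Serre} states that for $k\geq1$ the ring $H^*(K_k)$ is polynomial:
$$
H^*(K_k)=\Z_2[\,z_I: I\text{ admissible},\ e(I)<k\,],\qquad z_I=Sq^I\iota_k.
$$
It has the following standard consequence:
\begin{equation}\label{eq:indep}
\text{the $Sq^I\iota_k$ with $I$ admissible and $e(I)\leq k$ are linearly independent.}
\end{equation}
Indeed, if $I=(i_1,I')$ has excess $k$, then $e(I')\leq k$ and $i_1=\deg Sq^{I'}\iota_k$, so $Sq^I\iota_k=(Sq^{I'}\iota_k)^2$. By iteration every class in \eqref{eq:indep} has the form $z_J^{2^m}$, where $J$ is $I$ with its first $m\geq0$ entries deleted. Each deleted entry is determined by those after it, so different sequences $I$ give different monomials.

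\begin{proof}[Proof of the Lemma]
We use induction on $k$. For $k=1$ the class $\iota_1$ is itself split, and $\theta=\theta(\iota_1)=0$.

Let $k>1$ and suppose that the Lemma fails for $k$. Choose a nonzero homogeneous $\theta$ of least degree that vanishes on all split classes; this degree is clearly positive. Regard $\theta$ as a polynomial in the $z_I$ and put $\theta_I=\partial\theta/\partial z_I$. We claim that each $\theta_I$ also vanishes on all split classes.

Let $\beta\in H^k(X)$ and $\gamma\in H^{k-1}(Y)$ be split, and let $t$ generate $H^1(S^1)$. The class $\beta+t\gamma$ on $X\times S^1\times Y$ is split. Since $Sq^it=0$ for $i>0$, the Cartan formula gives
$$
z_I(\beta+t\gamma)=z_I(\beta)+t\,Sq^I\gamma.
$$
As $t^2=0$, Taylor's formula for the polynomial $\theta$ stops at the linear term:
$$
0=\theta(\beta+t\gamma)-\theta(\beta)=\sum_{e(I)<k}\theta_I(\beta)\times t\times Sq^I\gamma.
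$$
Evaluating the first two factors on $c\times[S^1]$, for any $c\in H_*(X)$, we get
$$
\sum_{e(I)\leq k-1}\langle\theta_I(\beta),c\rangle\,Sq^I\gamma=0.
$$
The coefficients of this finite sum do not depend on $\gamma$, which is an arbitrary split class of degree $k-1$. By the induction hypothesis the same relation holds with $\iota_{k-1}$ in place of $\gamma$. By \eqref{eq:indep}, applied to $k-1$, all of its coefficients are zero. Since $c$ was arbitrary, $\theta_I(\beta)=0$, as claimed.

The $\theta_I$ have smaller degree than $\theta$, so by minimality they are all zero. This means that every exponent occurring in $\theta$ is even, and hence $\theta=\eta^2$ for some nonzero homogeneous $\eta\in H^*(K_k)$. For each $r$ we have $\eta(s_r)^2=0$ in the polynomial ring $\Z_2[x_{ji}]$, so $\eta(s_r)=0$. Thus $\eta$ vanishes on all split classes and has smaller degree than $\theta$, a contradiction. This proves the Lemma, and with it Theorems 1$'$ and \ref{thm:main}.
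\end{proof}

{\sc Remark:} In a standard pair of dimension $n$ the submanifolds $V_j$ are in general position, and at most $n/k$ of them are nonempty. Hence, up to cobordism, every $n$-dimensional pair is realized by a union of at most $\lfloor n/k\rfloor$ embedded submanifolds in general position. For $k>1$ this number cannot be bounded independently of $n$, by \cite[Theorem 2]{GST}.

\end{document}
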